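\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{exm}[subsection]{Example}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\lSm}{\mathrm{lSm}}
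\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Gys}{\mathrm{Gys}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\logK}{\mathrm{log}K}
\newcommand{\logKGL}{\mathrm{log}\mathbf{KGL}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Logarithmic Gysin sequences for all log motivic spectra]{Logarithmic Gysin sequences for all logarithmic motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the cohomology theory of fs log schemes defined by an arbitrary logarithmic motivic spectrum admits logarithmic Gysin sequences for all regular immersions of schemes. We assume neither $\mathbb{A}^1$-invariance nor an orientation, the schemes may be singular and non-noetherian, and the result extends to log bases. The proof rests on a formula for inverse images in $\mathrm{logSH}$ and on a base change theorem for projective morphisms of log schemes. As an application, we obtain a localization sequence in algebraic $K$-theory for every regular immersion.
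\end{abstract}
\maketitle

\section{Introduction}

For a closed immersion of smooth schemes $Z\to X$, the purity theorem of Morel-Voevodsky \cite[Theorem 2.23 in \S 3]{MV} expresses the difference between the cohomology of $X$ and that of $X-Z$ in terms of the normal bundle. It fails for singular schemes, and it fails for theories that are not $\A^1$-invariant. Park \cite{ParkGysin} proposed to repair both failures by replacing $X-Z$ with the log scheme $(\Bl_Z X,E)$, whose log structure is given by the exceptional divisor.

\

Let $Z\to X$ be a regular immersion with normal bundle $N$, and put $\square:=(\P^1,\infty)$. Let $\ol{D}$ be the blow-up of $X\times \square$ along $Z\times 0$, and let $D\subset \ol{D}$ be the complement of the strict transform of $X\times 0$. The fibers of $D\to \square$ at $1$ and $0$ are $X$ and $N$, and $D$ contains $Z\times \square$. We obtain a diagram of log schemes over $X$
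\[
\Gys(Z\to X):=
\begin{tikzcd}[column sep=small]
(\Bl_Z X,E)\ar[d,"\pi"']\ar[r]&
(\Bl_{Z\times \square}D,E^D)\ar[d]&
(\Bl_Z N,E^N)\ar[l]\ar[d]
\\
X\ar[r]&
D&
N,\ar[l]
\end{tikzcd}
\]
where $E^D$ and $E^N$ are the exceptional divisors.

\begin{df}[{\cite[Definition 1.1]{ParkGysin}}]
\label{intro.1}
A presheaf of spectra $\E$ on fs log schemes \emph{admits logarithmic Gysin sequences} if it sends both squares of $\Gys(Z\to X)$ to cartesian squares for every regular immersion of schemes $Z\to X$. One then has a fiber sequence
\[
\E(\Th(N))\to \E(X)\to \E(\Bl_Z X,E),
\]
where $\E(\Th(N)):=\fib(\E(N)\to \E(\Bl_Z N,E^N))$. Its first arrow is the \emph{Gysin morphism}.
\end{df}

Binda-Park-{\O}stv{\ae}r \cite{BPO}, \cite{BPO2} proved that every object of the logarithmic motivic homotopy category $\logSH(S)$ has such sequences when $Z$ and $X$ are smooth over $S$. See \cite[Theorem 4.1]{ParkPD} for saturated log smooth pairs over a log base. For regular immersions, \cite[Theorem 1.2]{ParkGysin} treats a list of theories: those coming from $\SH$, Kummer \'etale cohomology, Hodge cohomology, (topological) Hochschild homology and its variants, and, under further hypotheses, prismatic and syntomic cohomology. Each case uses either log cdh descent or a K\"unneth formula. Neither is available for a general object of $\logSH$, and algebraic $K$-theory has neither.

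\

Our main result needs no hypothesis on the spectrum. If $X$ has a log structure and $Z\to X$ is strict, we set $\Gys(Z\to X):=\Gys(\ul{Z}\to \ul{X})\times_{\ul{X}}X$. We call a strict closed immersion \emph{universally regular} if its ideal is Zariski locally generated by a sequence that is Koszul-regular on every log smooth $X$-scheme. Every regular immersion of schemes has this property. So does every strict regular immersion into a log scheme of rank $\leq 1$, see Remark \ref{inv.6}.

\begin{thm}
\label{intro.2}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] Let $B$ be a scheme, and let $\bE$ be any object of $\logSH(B)$. Then the presheaf
\[
X\mapsto \E(X):=\hom_{\logSH(X)}(1,p^*\bE)
\]
on fs log schemes $p\colon X\to B$ admits logarithmic Gysin sequences.
\item[\textup{(2)}] More generally, let $i\colon Z\to X$ be a universally regular immersion of fs log schemes, and let $\bE$ be any object of $\logSH(X)$. Then $(g\colon Y\to X)\mapsto g_*g^*\bE$ sends both squares of $\Gys(Z\to X)$ to cartesian squares. Hence there is a natural fiber sequence in $\logSH(X)$
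\[
i_*\Sigma^{-N}i^*\bE\to \bE\to \pi_*\pi^*\bE.
\]
\end{enumerate}
\end{thm}
\begin{proof}
See Theorem \ref{gys.3} and Corollary \ref{gys.4}.
\end{proof}

Here $\Sigma^{-N}:=\ul{\Hom}(\Th(N),-)$. Part (1) is the assertion of \cite[Theorem 1.2(1)]{ParkGysin} with $\SH$ replaced by $\logSH$. It applies for instance to the sphere spectrum, algebraic cobordism, and $K$-theory. It also recovers the cases of Hodge cohomology, $\HH$, and $\THH$ (Proposition \ref{ex.1}). The result does not extend to all presheaves with the descent and invariance properties defining $\logSH$ (Example \ref{ex.2}).

\

We reduce Theorem \ref{intro.2} to the smooth case by the following result. Transversality is the log version of Tor-independence, see Definition \ref{inv.5}.

\begin{thm}[See Theorems \ref{inv.4} and \ref{gys.3}]
\label{intro.3}
Let $f\colon X\to S$ be a morphism of fs log schemes.
\begin{enumerate}
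\item[\textup{(1)}] The functor $f^*\colon \logSH(S)\to \logSH(X)$ is computed by the inverse image of strict Nisnevich sheaves, followed by $\P^1$-stabilization and dividing sheafification. No $\square$-localization is needed.
\item[\textup{(2)}] Let $g\colon Y\to S$ be a morphism of fs log schemes such that $\ul{g}$ is projective. If $f$ is a strict closed immersion transverse to $g$, then $f^*g_*\simeq g'_*f'^*$ on $\logSH(Y)$, where $f'$ and $g'$ are the base changes of $f$ and $g$.
\end{enumerate}
\end{thm}

For schemes with trivial log structure, (2) follows from two recent results: Zhang's six-functor formalism for $\MS$ \cite{Zhang}, and the equivalence $\MS\simeq \logSH$ over schemes due to Park \cite{ParkMS}, which builds on work of Chen \cite{Chen}. In that setting, Tang \cite{Tang} constructed Gysin morphisms for regular immersions. These results do not describe $\logSH(\Bl_Z X,E)$, which is where the third term of the Gysin sequence is defined. What is new in (2) is that $Y$ and $S$ may have arbitrary log structures, while $g$ need be neither strict nor log smooth. Our proof is independent of those papers.

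\

Several ingredients are adapted from elsewhere. The henselian resolutions in Proposition \ref{bc.1} come from Mathew's criterion for left Kan extension \cite[Appendix A]{EHKSY}. The formula in (1) is modeled on the Bass construction in $K$-theory. The use of the diagonal in Proposition \ref{bc.2} is a form of the duality argument of Annala-Hoyois-Iwasa \cite{AHI}.

\

In \S \ref{ex}, we identify the Gysin morphism in two cases. Let $\logK$ be the theory that Theorem \ref{intro.2}(1) attaches to $\logKGL\in \logSH(\Z)$.

\begin{thm}[See Theorem \ref{ex.4}]
For every regular immersion of schemes $i\colon Z\to X$, there is a fiber sequence
\[
K(Z)\xrightarrow{i_*} K(X)\to \logK(\Bl_Z X,E).
\]
\end{thm}

We also show that for the theories coming from $\SH$, the Gysin morphism is that of D\'eglise-Jin-Khan \cite{DJK}, as expected in \cite[\S 1]{ParkGysin} (Proposition \ref{ex.5}).

\subsection*{Notation and conventions}
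Schemes and log schemes are quasi-compact and quasi-separated unless we say otherwise. Log schemes are fs with Zariski log structures, and their fiber products are taken in that category. Log smooth morphisms are of finite presentation. A sequence is \emph{Koszul-regular} if its higher Koszul homology vanishes. A \emph{regular immersion} is a closed immersion locally cut out by such a sequence, which includes the case of regular sequences. A log scheme $X$ has \emph{rank $\leq 1$} if every stalk of $\ol{M}_X$ is $0$ or $\N$.

\

\begin{tabular}{l|l}
$\ul{X}$ & the underlying scheme of a log scheme $X$
\\
$\ol{M}_X$ & the sheaf $M_X/\cO_X^\times$
\\
$\A_P$ & the log scheme $\Spec(\Z[P],P)$
\\
$\lSch$ & the category of fs log schemes
\\
$\lSm/S$, $\Sm/S$ & the categories of log smooth and of smooth objects over $S$
\end{tabular}

\section{The smooth case over a log base}

We begin by fixing a model for $\logSH$. We then extend the known smooth case to arbitrary log bases.

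A \emph{sheaf} on $\lSm/S$ is a presheaf of spectra that vanishes on $\emptyset$ and sends strict Nisnevich distinguished squares to cartesian squares. Colimits of sheaves are computed sectionwise. For $f\colon X\to S$, the functor $f_*F:=F(-\times_S X)$ has a left adjoint $f^{-1}$, which is the restriction functor if $f$ is log smooth. With $q\colon \P^1_S\to S$ the projection, put
\[
\Omega F:=\cofib(F\to q_*q^{-1}F).
\]
A \emph{prespectrum} is a sequence of sheaves $(F_m)_{m\geq 0}$ with bonding morphisms $\sigma_m\colon F_m\to \Omega F_{m+1}$. It is an \emph{$\Omega$-spectrum} if these are isomorphisms. Since $\Omega$ preserves colimits, the inclusion of $\Omega$-spectra into prespectra has the left adjoint
\[
(QF)_m:=\colim_k \Omega^k F_{m+k}.
\]
The functors $f_*$ and $f^{-1}$ act termwise on prespectra, and $f_*$ commutes with $\Omega$ and $Q$. On $\Omega$-spectra, the left adjoint of $f_*$ is $f^\dagger:=Qf^{-1}$. We use the same notation for Nisnevich sheaves on $\Sm/S$ when $S$ is a scheme.

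A \emph{dividing cover} is a universally surjective proper log \'etale monomorphism. A sheaf is \emph{motivic} if it inverts dividing covers and the projections $U\times \square\to U$. The $\infty$-category $\logSH(S)$ of \cite[Definition 2.4.13]{BPO2} is the $\infty$-category of $\Omega$-spectra of motivic sheaves on $\lSm/S$. Sequential spectra suffice here because $\P^1$ is a symmetric object \cite[Proposition 3.2.16]{BPO2}. The functor $f_*$ preserves $\logSH$, and $f^*$ denotes its left adjoint there.

For a cartesian square
\begin{equation}
\label{sm.0.1}
\begin{tikzcd}
Y\times_S X\ar[r,"f'"]\ar[d,"g'"']&
Y\ar[d,"g"]
\\
X\ar[r,"f"]&
S,
\end{tikzcd}
\end{equation}
each kind of inverse image has an \emph{exchange morphism}, such as $f^*g_*\to g'_*f'^*$. Exchange morphisms are compatible with pasting of squares, and they are isomorphisms if $f$ is log smooth.

The next lemma is a form of Olsson's description of log smoothness \cite{Olsson}.

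\begin{lem}
\label{sm.1}
For $W\in \lSm/S$, the functor $V\mapsto \Hom_S(V\times_{\ul{S}}S,W)$ on $\ul{S}$-schemes is represented by a smooth $\ul{S}$-scheme $W^\str$, which need not be quasi-compact or separated.
\end{lem}
\begin{proof}
It suffices to cover this Zariski sheaf by open subfunctors that are smooth schemes. We may assume that $W$ has a chart $P$. Give $V$ the log structure pulled back from $S$, and consider an $S$-morphism $V\to W$ and a point $v\in V$ over $s\in S$. Let $P'\subset P^\gp$ be the preimage of $\ol{M}_{V,v}$. Then $W':=W\times_{\A_P}\A_{P'}\to W$ is a log \'etale monomorphism through which $V\to W$ factors near $v$. Let $w'\in W'$ be the image of $v$. In
\[
\ol{M}_{S,s}\to \ol{M}_{W',w'}\to \ol{M}_{V,v},
\]
the second map is injective by the choice of $P'$, and the composite is bijective. Hence $w'$ lies in the open subset $W''\subset W'$ where $W'\to S$ is strict. The scheme $\ul{W''}$ is smooth over $\ul{S}$, and it represents the subfunctor of morphisms that factor through $W''$. This subfunctor is open because a section of $\ol{M}^\gp$ lies in $\ol{M}$ on an open subset.
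\end{proof}

For a sheaf $F$ on $\lSm/S$, define a sheaf on $\Sm/\ul{S}$ by $\rho F(V):=F(V\times_{\ul{S}}S)$.

\begin{lem}
\label{sm.2}
The functor $\rho$ commutes with colimits, $\Omega$, $Q$, and all direct images. If $f\colon X\to S$ is strict, then $\ul{f}^{-1}\rho\simeq \rho f^{-1}$, and hence $\ul{f}^\dagger\rho\simeq \rho f^\dagger$.
\end{lem}
\begin{proof}
The first assertion is clear. For the second, it suffices to consider the generators $\Sigma_+^\infty W$ with $W\in \lSm/S$. Since $\rho$ commutes with sheafification, it sends $\Sigma^\infty_+W$ to $\Sigma_+^\infty W^\str$. As $f$ is strict, $(W\times_S X)^\str\simeq W^\str\times_{\ul{S}}\ul{X}$.
\end{proof}

Let $\ol{\Gys}(Z\to X)$ be the diagram obtained from $\Gys(Z\to X)$ by replacing $D$ with $\ol{D}$ and $N$ with $\ol{N}:=\P(N\oplus \cO)$. The vertical arrows are isomorphisms away from the centers of the blow-ups. Hence a Zariski sheaf has the same vertical fibers on the two diagrams. The \emph{standard squares} of $Z\to X$ are the two squares of $\ol{\Gys}(Z\to X)$ and the blow-up square
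\[
\begin{tikzcd}
E\ar[r]\ar[d]&\Bl_Z X\ar[d]
\\
Z\ar[r]&X,
\end{tikzcd}
\]
whose vertices are strict over $X$.

\begin{thm}[{\cite[Theorem 7.5.4]{BPO}, \cite[Theorems 3.2.21, 3.3.7]{BPO2}}]
\label{sm.3}
Let $S$ be a scheme, and let $Z\to X$ be a closed immersion of smooth $S$-schemes. Every motivic sheaf on $\lSm/S$ sends the standard squares of $Z\to X$ to cartesian squares.
\end{thm}

\begin{prop}
\label{sm.4}
Let $\cQ$ be a standard square of $0\to \A^n_\Z$, let $X\in \lSch$, and let $F$ be a motivic sheaf on $\lSm/X$. Then $F(\cQ\times_{\A^n}T)$ is cartesian for every $T\in \lSm/\A^n_X$.
\end{prop}
\begin{proof}
We follow the reduction of Morel-Voevodsky. Let $C(T)$ be the total fiber of $F(\cQ\times_{\A^n}T)$, and let $T_0$ be the fiber of $T$ over the origin. Then $C$ is a sheaf on $\lSm/\A^n_X$, and $C(T)=0$ if $T_0=\emptyset$. Hence $C$ inverts every strict \'etale morphism that is an isomorphism over the origin. For $W\in \lSm/X$, Theorem \ref{sm.3} applied to $F(-\times W)$ gives $C(W\times \A^n)=0$.

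Suppose that there is a strict \'etale $\A^n_X$-morphism $T\to W\times \A^n$. To show $C(T)=0$, we may assume by Zariski descent that it is separated. Remove from $T\times_{W\times \A^n}(T_0\times \A^n)$ the complement of the diagonal in its zero fiber $T_0\times_W T_0$. The result $T'$ is strict \'etale over both $T$ and $T_0\times \A^n$, with zero fiber $T_0$. Thus $C(T)\simeq C(T')\simeq C(T_0\times \A^n)=0$.

It remains to find such a morphism Nisnevich locally at a given point $t\in T_0$. By Lemma \ref{sm.1}, $(T_0\times_X T)^\str$ is smooth over $\ul{T}$. The identity of $T_0$ gives a section of it over $\ul{T_0}$, and this section extends to a Nisnevich neighborhood $T'$ of $t$. We obtain an $X$-morphism $T'\to T_0$ whose restriction to $T_0'$ is strict \'etale. The induced morphism $T'\to T_0\times \A^n$ of log smooth $\A^n_X$-schemes is strict along $T'_0$, and it is an isomorphism on relative log differentials there. By \cite[Proposition 3.12]{Kato}, it is strict \'etale near $T_0'$.
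\end{proof}

We call an $\Omega$-spectrum on $\Sm/S$ \emph{of log origin} if it is $\rho\bE$ for some $\bE\in \logSH(S)$. This class is stable under direct images and under restriction to open subschemes. It contains $\rho\bE$ for every $\bE\in \logSH(Y)$ with $\ul{Y}=S$, as one sees by taking the direct image along $Y\to \ul{Y}$.

\begin{lem}
\label{sm.5}
Let $F$ be an $\Omega$-spectrum on $\Sm/S$ of log origin, and let $s$ be a section of $q\colon \P^1_S\to S$. Then there are morphisms $\gamma_m\colon s_*F_m\to q^{-1}F_{m+1}$ such that
\[
F_m=q_*s_*F_m\xrightarrow{q_*\gamma_m}q_*q^{-1}F_{m+1}\to \Omega F_{m+1}
\]
is the bonding morphism.
\end{lem}
\begin{proof}
Write $F=\rho\bE$. For $T\in \Sm/\P^1_S$, let $T_s\subset T$ be the preimage of $s$, and put
\[
C(T):=\fib(\bE_{m+1}(T)\to \bE_{m+1}(T,T_s)).
\]
Theorem \ref{sm.3} identifies $C(T)$, naturally in $T$, with the cohomology of the Thom space of $N_s\times_S T_s$, where $N_s$ is the normal bundle of $s$. Hence $C\simeq s_*C'$ for a sheaf $C'$ on $\Sm/S$, and $C'\simeq q_*C$. Zariski locally on $S$, the log scheme $(\P^1_S,s)$ is $S\times \square$. So $q_*C$ is the fiber of a retraction of $F_{m+1}\to q_*q^{-1}F_{m+1}$, and $q_*C\to \Omega F_{m+1}$ is an isomorphism. Use this isomorphism and $\sigma_m$ to identify $C'$ with $F_m$, and let $\gamma_m$ be the morphism $C\to q^{-1}F_{m+1}$.
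\end{proof}

\section{Base change for Nisnevich sheaves}

Throughout this section, \eqref{sm.0.1} is a square of schemes, and sheaves are defined on smooth schemes.

\begin{prop}
\label{bc.1}
If $g$ is finite and Tor-independent of $f$, then the exchange morphism $f^{-1}g_*F\to g'_*f'^{-1}F$ is an isomorphism for every sheaf $F$ on $\Sm/Y$.
\end{prop}
\begin{proof}
We may assume $S=\Spec(R)$, $Y=\Spec(R')$, and $X=\Spec(A)$. For a functor $G$ from smooth algebras over a ring to spectra, let $G^\natural$ be its left Kan extension to all algebras. It commutes with filtered colimits. The inverse image of a sheaf $G$ is the sheafification of the restriction of $G^\natural$.

Call a simplicial resolution of algebras $C_\bullet\to C$ \emph{henselian} if every $C_k\to C$ is surjective with henselian kernel. For such a resolution, we claim
\begin{equation}
\label{bc.1.1}
|G^\natural(C_\bullet)|\simeq G^\natural(C).
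\end{equation}
It suffices to treat $G=\Sigma_+^\infty W$ with $W$ smooth and affine. The map $C_\bullet\to C$ is a trivial Kan fibration, so $C_k$ surjects onto its matching object relative to $C$. The kernel of this surjection lies in $\ker(C_k\to C)$, so it is henselian. Points of $W$ lift along henselian surjections, and $W(-)$ preserves limits. Hence $W(C_\bullet)\to W(C)$ is a trivial Kan fibration, which proves \eqref{bc.1.1}. See \cite[Tags 0DYD, 07M7]{Stacks} for the two facts on henselian pairs.

Every $R$-algebra $C$ has a henselian resolution by ind-smooth $R$-algebras. Indeed, send a set $I$ with a surjection $I\to C$ to the henselization of $R[I]$ along $\ker(R[I]\to C)$. This is left adjoint to the forgetful functor on henselian surjections onto $C$, and we take the associated comonad resolution of $C$.

Now let $C$ be smooth over $A$. The $C_k$ are flat over $R$, and $C$ is Tor-independent of $R'$. So $C_\bullet\otimes_R R'\to C\otimes_R R'$ is a resolution. It is henselian because $R'$ is finite over $R$ \cite[Tag 09XK]{Stacks}. Applying \eqref{bc.1.1} twice, we obtain
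\[
(g_*F)^\natural(C)\simeq |(g_*F)^\natural(C_\bullet)|\simeq |F^\natural(C_\bullet\otimes_R R')|\simeq F^\natural(C\otimes_R R').
\]
This is the desired isomorphism before sheafification.

The functor $F^\natural$ preserves finite products of algebras, since products of smooth algebras are cofinal among the smooth algebras mapping to a product. For an integral morphism, the direct image preserves Nisnevich local equivalences between presheaves of spaces that send finite disjoint unions to products \cite[Proposition 2.11]{BH}. Apply this to $g'$ and to the constituent spaces of $F^\natural$ and of its sheafification.
\end{proof}

For the projective line, we prove base change only after applying $Q$. This is where $\P^1$-stability is used.

\begin{prop}
\label{bc.2}
Let $g\colon Y\to S$ be a $\P^1$-bundle, and let $F$ be an $\Omega$-spectrum on $\Sm/Y$ of log origin. For every $f$, the exchange morphism $f^\dagger g_*F\to g'_*f'^\dagger F$ is an isomorphism.
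\end{prop}
\begin{proof}
We may assume $Y=\P^1_S$. In this proof, a morphism and its base changes along $f$ are denoted by the same letter, as are all base changes of $f$. We must show that the morphism of prespectra
\[
\phi\colon A:=f^{-1}g_*F\to B:=g_*f^{-1}F
\]
is inverted by $Q$.

Let $q\colon \P^1_S\to S$ be the copy of the projective line that defines $\Omega$. Let $q_Y$ and $h$ be the projections from $Y\times_S \P^1_S$ to $Y$ and $\P^1_S$, and put $r:=gq_Y=qh$. The diagonal $\Delta$ is a section of $q_Y$, and $h\Delta$ is an isomorphism. For a sheaf $G$ on $\Sm/(Y\times_S\P^1_S)$, there are natural exchange morphisms
\begin{equation}
\label{bc.2.1}
f^{-1}r_*G\to q_*f^{-1}h_*G\to r_*f^{-1}G.
\end{equation}

Take $G=\Delta_*F_m$. The source and the target of $\Delta$ are flat over $S$, so $f^{-1}\Delta_*\simeq \Delta_*f^{-1}$ by Proposition \ref{bc.1}. Since $h\Delta$ is an isomorphism, the second arrow of \eqref{bc.2.1} is then an isomorphism. The composite is identified with $\phi_m\colon A_m\to B_m$.

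Take instead $G=q_Y^{-1}F_{m+1}$. Since $h_*q_Y^{-1}\simeq q^{-1}g_*$, the second arrow of \eqref{bc.2.1} is now $q_*q^{-1}\phi_{m+1}$.

Lemma \ref{sm.5}, applied over $Y$, provides $\gamma_m\colon \Delta_*F_m\to q_Y^{-1}F_{m+1}$. Apply \eqref{bc.2.1} to $\gamma_m$, and compose with the projection $q_*q^{-1}\to \Omega$. This gives a commutative diagram
\[
\begin{tikzcd}
A_m\ar[r,"\phi_m"]\ar[d]&
B_m\ar[r,equal]\ar[d,"\psi_m"]&
B_m\ar[d]
\\
f^{-1}\Omega g_*F_{m+1}\ar[r]&
\Omega A_{m+1}\ar[r,"\Omega\phi_{m+1}"]&
\Omega B_{m+1}.
\end{tikzcd}
\]
The left vertical arrow is $f^{-1}g_*\sigma_m$ by the defining property of $\gamma_m$. So $\psi_m\phi_m$ is the bonding morphism of $A$. By naturality of $f^{-1}q_{Y*}\to q_{Y*}f^{-1}$ with respect to $\gamma_m$, the right vertical arrow is $g_*$ applied to
\[
f^{-1}F_m\xrightarrow{f^{-1}\sigma_m}f^{-1}\Omega F_{m+1}\to \Omega f^{-1}F_{m+1}.
\]
So $\Omega(\phi_{m+1})\psi_m$ is the bonding morphism of $B$. These two identities show that $\phi$ induces a bijection
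\[
\colim_k \pi_*\Omega^kA_{m+k}(V)\to \colim_k\pi_*\Omega^kB_{m+k}(V)
\]
for all $m$ and all $V\in \Sm/X$.
\end{proof}

\begin{df}
We say that $g$ is \emph{elementary for $f$} if it is a composite $Y=Y_r\to \cdots\to Y_0=S$ of finite morphisms and $\P^1$-bundles such that every $Y_j$ is Tor-independent of $X$ over $S$.
\end{df}

\begin{cor}
\label{bc.3}
If $g$ is elementary for $f$, then $f^\dagger g_*F\simeq g'_*f'^\dagger F$ for every $\Omega$-spectrum $F$ on $\Sm/Y$ of log origin.
\end{cor}
\begin{proof}
The schemes $Y_{j+1}$ and $Y_j\times_S X$ are Tor-independent over $Y_j$. Apply Proposition \ref{bc.1} or \ref{bc.2} to each step.
\end{proof}

\section{Inverse images of logarithmic motivic spectra}

To apply Corollary \ref{bc.3} to log schemes, we have to control dividing covers. The point is that they can all be dominated using only finite morphisms and $\P^1$-bundles.

A \emph{frame} of $U\in \lSch$ is a homomorphism $G\to \Gamma(U,\ol{M}_U^\gp)$ from a finitely generated abelian group that surjects onto every stalk. A chart gives a frame, and a frame of $U$ is a frame of everything strict over $U$. For $m\in \Gamma(U,\ol{M}_U^\gp)$, let $U_m\to U$ be the universal log scheme over $U$ on which locally $m\in \ol{M}$ or $-m\in \ol{M}$. If $m=a-b$ with $a,b\in \ol{M}_U$, this is the log blow-up of the ideal $(a,b)$. For a finite set $\Phi$ of sections, let $U_\Phi$ be the fiber product of the $U_m$ with $m\in \Phi$. It is a dividing cover of $U$, and its formation commutes with base change.

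\begin{lem}
\label{inv.1}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] The morphism $\ul{U_\Phi}\to \ul{U}$ is a finite morphism followed by a tower of $\P^1$-bundles.
\item[\textup{(2)}] If $G$ is a frame of $U$, then the $U_\Phi$ with $\Phi\subset G$ are cofinal among the dividing covers of $U$.
\item[\textup{(3)}] Let $L$ be the localization of sheaves on $\lSm/S$ at dividing covers. If $U\in \lSm/S$ has a frame $G$, then $LF(U)\simeq \colim_{\Phi\subset G}F(U_\Phi)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A local lift of $m$ to $M_U^\gp$ defines a morphism $\ul{U_m}\to \P^1_{\ul{U}}$. It is finite, because saturation is finite. The lifts of $m$ form an $\cO^\times$-torsor, so these morphisms glue to a finite morphism to a $\P^1$-bundle. Finally, $\ul{U_\Phi}$ is finite over the fiber product of the $\ul{U_m}$.

(2) Let $U'\to U$ be a dividing cover, and let $u'\in U'$ lie over $u\in U$. The cokernel $H$ of $\ol{M}^\gp_{U,u}\to \ol{M}^\gp_{U',u'}$ vanishes. Otherwise, twisting the strict morphism $\Spec(k(u')[H])\to U'$ by the tautological character of $H$ would give a different morphism with the same composite to $U$. Hence $G$ is a frame of $U'$.

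For a point $v$, let $G_v\subset G$ be the preimage of $\ol{M}_v$. As $u'$ ranges over $U'$, only finitely many monoids $G_{u'}$ occur. Choose $\Phi=-\Phi$ containing generators of all of them. Let $v'\in U'_\Phi$ lie over $v\in U_\Phi$. By the construction of $U'_\Phi$, the monoid $G_{v'}$ is the saturation of the monoid generated by $\Phi\cap G_{v'}$. Let $m\in \Phi\cap G_{v'}$. Either $m\in G_v$, or $-m\in G_v$. In the second case, $-m$ vanishes in $\ol{M}_{v'}$, hence in $\ol{M}_v$, and again $m\in G_v$. Thus $G_v=G_{v'}$, so $U'_\Phi\to U_\Phi$ is strict. A strict surjective \'etale monomorphism is an isomorphism, so $U_\Phi$ dominates $U'$.

(3) Dividing covers are monomorphisms, and they are stable under composition and base change. So the localization of presheaves at dividing covers is $L'F(U):=\colim_{U'\to U}F(U')$. If $U$ is framed, then by (2), the restriction of $L'F$ to the small Nisnevich site of $U$ is the colimit of the sheaves $V\mapsto F(V_\Phi)$. It is therefore a sheaf, and the sheafification of $L'F$ agrees with $L'F$ on framed objects. Hence this sheafification inverts the dividing covers of framed objects, and by Zariski descent all dividing covers. So it is $LF$.
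\end{proof}

By (3), $L$ commutes with $\Omega$ and with restriction along log smooth morphisms. In particular, $L$ acts termwise on $\Omega$-spectra. If $U$ has rank $\leq 1$, then $U_\Phi=U$, and so $LF(U)\simeq F(U)$.

\begin{lem}
\label{inv.2}
Let $f\colon X\to S$ be a morphism in $\lSch$.
\begin{enumerate}
\item[\textup{(1)}] Zariski locally on $X$, it factors as a strict morphism $X\to S'$ followed by a log smooth morphism, where $S'$ has a chart $P$ with $P^\gp$ free.
\item[\textup{(2)}] If $f$ is a strict closed immersion, then every $U\in \lSm/X$ is Zariski locally of the form $X\times_S S'$ with $S'\in \lSm/S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose charts $P_1$ of $S$ and $P_2$ of $X$ that are neat at $f(x)$ and $x$. Let $P\subset P_1^\gp\oplus P_2^\gp$ be the preimage of $M_{X,x}$. It is a chart of $X$ near $x$. Take $S':=S\times_{\A_{P_1}}\A_P$.

(2) Apply (1) to $U\to S$ and add affine coordinates. Locally, we get $S_1\in \lSm/S$ and a strict closed immersion $U\to X\times_S S_1$ of log smooth $X$-schemes. Its ideal is locally generated by functions $h_1,\ldots,h_c$ whose differentials are part of a basis of the log differentials over $X$. Lift the $h_j$ to $S_1$. Near the given point, the lifts define a log smooth morphism $S_1\to \A^c_S$ by \cite[Proposition 3.12]{Kato}. Let $S'$ be its zero fiber.
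\end{proof}

\begin{prop}
\label{inv.3}
In \eqref{sm.0.1}, assume that $f$ is strict, $S$ is framed, and $Y$ has a frame $G$. Assume that for each finite $\Phi\subset G$, there is a cofinal set of dividing covers $S'\to S$ such that $\ul{Y_\Phi\times_S S'}\to \ul{S'}$ is elementary for $\ul{X\times_S S'}\to \ul{S'}$. Then for every $\bE\in \logSH(Y)$, the exchange morphism
\[
(Lf^\dagger g_*\bE)(X)\to (Lf'^\dagger \bE)(Y\times_S X)
\]
is an isomorphism.
\end{prop}
\begin{proof}
By Lemma \ref{inv.1}, this morphism is the colimit over $\Phi$ and $S'$ of the morphisms
\begin{equation}
\label{inv.3.1}
(f^\dagger g_*\bE)(X\times_S S')\to (f'^\dagger\bE)(Y_\Phi\times_S S'\times_S X).
\end{equation}
Fix $\Phi$ and $S'$, and let $h\colon Y':=Y_\Phi\times_S S'\to S'$ be the projection. Since $\bE$ inverts dividing covers, $(g_*\bE)|_{S'}\simeq h_*(\bE|_{Y'})$. Since $f$ is strict, the underlying scheme of $Y'\times_S X$ is $\ul{Y'}\times_{\ul{S'}}\ul{X\times_S S'}$. By Lemma \ref{sm.2}, \eqref{inv.3.1} is therefore obtained by taking global sections of the exchange morphism for $\ul{h}$, $\ul{X\times_S S'}\to \ul{S'}$, and $\rho(\bE|_{Y'})$. For the cofinal set of $S'$ in the hypothesis, this is an isomorphism by Corollary \ref{bc.3}.
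\end{proof}

\begin{thm}
\label{inv.4}
For every morphism $f\colon X\to S$ in $\lSch$ and every $\bE\in \logSH(S)$, we have $f^*\bE\simeq Lf^\dagger\bE$. In particular, if $X$ has rank $\leq 1$, then
\[
\hom_{\logSH(X)}(1,f^*\bE)\simeq \colim_k\,(\Omega^kf^{-1}\bE_k)(X).
\]
\end{thm}
\begin{proof}
The functor $Lf^\dagger$ is left adjoint to $f_*$ on $\Omega$-spectra that invert dividing covers. So it suffices to show that $Lf^\dagger\bE$ inverts $U\times \square\to U$ for $U\in \lSm/X$. Replace $X$ with $U$. The question is Zariski local on $X$. By Lemma \ref{inv.2}(1), we may assume that $f$ is strict and that $S$ has a chart $P$ with $G:=P^\gp$ free.

Let $g\colon Y:=S\times \square\to S$ be the projection. Since $\bE\simeq g_*g^*\bE$, the claim is the conclusion of Proposition \ref{inv.3} for $g^*\bE$. We check its hypothesis by toric flattening. The log scheme $Y$ has the frame $G\oplus \Z$, where $(0,1)$ corresponds to the divisor $\infty$. Fix a finite set $\Phi\subset G\oplus \Z$. Let $\Lambda$ be the set of rational linear forms on the dual cone of $P$ consisting of $0$, the $m$ with $(m,0)\in \Phi$, and the $-m/j$ with $(m,j)\in \Phi$ and $j\neq 0$.

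Consider the subdivisions of the dual cone of $P$ into smooth cones on each of which $\Lambda$ is totally ordered. They define dividing covers $S'\to S$, and these are cofinal by Lemma \ref{inv.1}(2) and toric resolution of singularities. By Lemma \ref{inv.1}(1), $\ul{Y_\Phi\times_S S'}$ is finite over a tower of $\P^1$-bundles over $\ul{S'}$. Hence it suffices to show that it is flat over $\ul{S'}$.

We work over a cone $\tau$ of the subdivision, with dual monoid $P_\tau\subset G$. Over $\A^1\subset \square$, the morphism $Y_\Phi\times_S S'\to Y\times_S S'$ is an isomorphism. Over $\A_\N=\square-0$, the log scheme $Y_\Phi\times_S S'$ is covered by strict base changes of morphisms $\A_{P'}\to \A_{P_\tau}$. Here $P'\subset G\oplus \Z$ is dual to a cone
\[
\{(x,y):x\in \tau,\ \ell(x)\leq y\leq \ell'(x)\}
\quad\text{or}\quad
\{(x,y):x\in \tau,\ \ell(x)\leq y\}
\]
for rational linear forms with $\ell\leq \ell'$ on $\tau$. For $j\in \Z$, the set of $m\in G$ with $(m,j)\in P'$ is either empty or of the form $\{m\in G: m\geq \ell''\text{ on }\tau\}$ for a rational linear form $\ell''$. Since $\tau$ is generated by part of a basis, such a set is a translate of $P_\tau$. So $\Z[P']$ is a free $\Z[P_\tau]$-module, which proves flatness.
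\end{proof}

\begin{df}
\label{inv.5}
A strict closed immersion $f\colon X\to S$ is \emph{transverse} to $g\colon Y\to S$ if the schemes $\ul{Y'}$ and $\ul{X\times_S S'}$ are Tor-independent over $\ul{S'}$ for all $S'\in \lSm/S$, all $Y'\in \lSm/Y$, and all $S$-morphisms $Y'\to S'$.
\end{df}

\begin{rmk}
\label{inv.6}
A log smooth morphism whose target has rank $\leq 1$ is integral, hence flat \cite[4.4, 4.5]{Kato}. So if $S$ and $Y$ have rank $\leq 1$, then transversality is equivalent to Tor-independence of $\ul{f}$ and $\ul{g}$. For the same reason, a strict regular immersion into a log scheme of rank $\leq 1$ is universally regular.
\end{rmk}

\begin{prop}
\label{inv.7}
The exchange morphism $f^*g_*\to g'_*f'^*$ on $\logSH(Y)$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item[\textup{(1)}] $g$ is strict, $\ul{g}$ is a $\P^1$-bundle, and $f$ is arbitrary;
\item[\textup{(2)}] $\ul{g}$ is finite, and $f$ is a strict closed immersion transverse to $g$.
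\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{inv.4}, we may replace the inverse images with $Lf^\dagger$ and $Lf'^\dagger$.

(1) It suffices to take sections over $U\in \lSm/X$, and we may replace $X$ with $U$. By Lemma \ref{inv.2}(1), we may assume that $f$ is strict and that $S$ has a frame $G$. Then $G$ is a frame of $Y$. If $S'$ dominates $S_\Phi$, then $Y_\Phi\times_S S'\to S'$ is a $\P^1$-bundle. So Proposition \ref{inv.3} applies.

(2) Transversality is stable under log smooth base change on $S$. By Lemma \ref{inv.2}(2), it therefore suffices to take sections over $X$, and we may work Nisnevich locally on $S$. A finite algebra over a henselian local ring is a product of local rings. So we may assume that $S$ has a chart and that $Y$ is a finite disjoint union of log schemes with charts. Then both are framed. For any dividing cover $S'\to S$, consider
\[
Y_\Phi\times_S S'\to Y\times_S S'\to S'.
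\]
On underlying schemes, the second arrow is finite, and the first is as in Lemma \ref{inv.1}(1). The first two log schemes are log smooth over $Y$, so they are Tor-independent of $\ul{X\times_S S'}$. Hence the composite is elementary, and Proposition \ref{inv.3} applies.
\end{proof}

\section{Logarithmic Gysin sequences}

We now express a universally regular immersion as a transverse base change of a smooth pair, and we deduce the main theorem.

\begin{lem}
\label{gys.1}
Let $a_1,\ldots,a_n$ be a Koszul-regular sequence in a ring $R$. Then the elements $a_1u_j-a_j$ for $2\leq j\leq n$ form a Koszul-regular sequence in $R[u_2,\ldots,u_n]$, and $a_1$ is a nonzerodivisor in the quotient ring.
\end{lem}
\begin{proof}
Let $C$ be the Koszul complex of these elements. The cone of $a_1$ on $C$ is the Koszul complex of $a_1,\ldots,a_n$ over $R[u_2,\ldots,u_n]$, so it is discrete. Hence $a_1$ is injective on every $H_j(C)$. On the other hand, $C[1/a_1]$ is discrete.
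\end{proof}

Suppose that $Z\to X$ is cut out by a Koszul-regular sequence $a=(a_1,\ldots,a_n)$, viewed as a morphism $X\to \A^n$. The quotient ring in Lemma \ref{gys.1} is the affine blow-up algebra, so $\Bl_Z X\simeq X\times_{\A^n}\Bl_0\A^n$. Let $s$ be the coordinate on $\square$. The same argument for the sequence $(s,a)$ shows that $\ol{D}$ is a pullback as well. On the chart $\cO_X[s,v_1,\ldots,v_n]/(sv_j-a_j)_j$ of $D$, the subscheme $Z\times \A^1$ is cut out by the $v_j$. They form a Koszul-regular sequence there, because $(sv-a,v)$ and $(a,v)$ have isomorphic Koszul complexes. So the blow-up of $Z\times \square$ is also a pullback. We conclude that every standard square of $Z\to X$ has the form
\begin{equation}
\label{gys.1.1}
\cQ\times_{\A^n}X
\end{equation}
for the corresponding standard square $\cQ$ of $0\to \A^n$.

\begin{lem}
\label{gys.2}
Assume that $a$ is Koszul-regular on every log smooth $X$-scheme. Let $Y_0$ be a vertex of a standard square of $0\to \A^n$. Then the graph $f\colon X\to \A^n_X$ of $a$ is transverse to $Y_0\times X\to \A^n_X$.
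\end{lem}
\begin{proof}
Let $t=(t_1,\ldots,t_n)$ be the coordinates of $\A^n$. It suffices to show that $t-a$ is Koszul-regular on every log smooth $Y'$ over $Y_0\times X$. Indeed, the case $Y_0=\A^n$ then shows that the Koszul complex of $t-a$ resolves $\cO_{X\times_{\A^n_X}S'}$ for every $S'\in \lSm/\A^n_X$.

The usual charts of the blow-ups cover $Y_0$ by open subsets of the following types:
\begin{enumerate}
\item[(a)] one on which $t=0$;
\item[(b)] $\A^n$ or $\A^n\times \A_\N$, with coordinates $t$ on $\A^n$;
\item[(c)] $\Spec(\Z[s,v_1,\ldots,v_n])$ with the trivial log structure and $t_j=sv_j$;
\item[(d)] up to permuting the indices, $Y_1\times \Spec(\Z[u_2,\ldots,u_n])$, where $Y_1$ is a product of copies of $\A^1$ and $\A_\N$, $t_1$ is a nonconstant monomial in the coordinates of $Y_1$, and $t_j=t_1u_j$.
\end{enumerate}
Type (a) covers the vertices lying over the origin. The vertex $\ol{D}$ needs types (b), (c), and (d). The blow-ups of $\A^n$ and $\ol{D}$ need only type (d).

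In case (a), the claim is the hypothesis. The other cases are \'etale local on $Y'$, so we can use Kato's chart theorem \cite[Theorem 3.5]{Kato}. It allows us to replace $Y'$ with the spectrum of $R[t]$, $R[s,v]$, and $R[u]$ respectively, where $R$ is the coordinate ring of a log smooth $X$-scheme. In particular, $a$ is Koszul-regular in $R$. Case (b) is then clear, for any $a$. Case (c) is Lemma \ref{gys.1} for the sequence $(s,a)$ in $R[s]$.

In case (d), let $P$ be a chart of $X$, and let $\N^e$ be the chart of $Y_1$. We have
\[
R=\cO(X\times Y_1)\otimes_{\Z[P\oplus \N^e]}\Z[P'][1/d],
\]
where $P^\gp\oplus \Z^e\to P'^\gp$ has finite kernel and $d$ is a positive integer. Choose a homomorphism $P'^\gp\to \Q$ that is $0$ on $P$ and $1$ on the generators of $\N^e$. It gives $R$ a $\Q$-grading in which $\cO(X)$ has degree $0$ and the coordinates of $Y_1$ have degree $1$. The Koszul complex of $t-a$ is isomorphic to that of
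\[
a_1u_2-a_2,\ \ldots,\ a_1u_n-a_n,\ t_1-a_1.
\]
By Lemma \ref{gys.1}, the first $n-1$ elements are Koszul-regular, and $a_1$ is a nonzerodivisor in the quotient. This quotient is graded, with the $u_j$ in degree $0$. Since $a_1$ has degree $0$ and $t_1$ has positive degree, a look at the lowest degree terms shows that $t_1-a_1$ is a nonzerodivisor too.
\end{proof}

\begin{thm}
\label{gys.3}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] In \eqref{sm.0.1}, assume that Zariski locally on $S$, the scheme $\ul{Y}$ is finite over some $\P^r_{\ul{S}}$. If $f$ is a strict closed immersion transverse to $g$, then $f^*g_*\to g'_*f'^*$ is an isomorphism on $\logSH(Y)$.
\item[\textup{(2)}] Let $Z\to X$ be a universally regular immersion, and let $\bE\in \logSH(X)$. Then $(g\colon Y\to X)\mapsto g_*g^*\bE$ sends the standard squares of $Z\to X$ to cartesian squares.
\end{enumerate}
\end{thm}
\begin{proof}
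Call $r\geq 0$ \emph{good} if the exchange morphism for $g\colon \P^r_S\to S$ is an isomorphism for all $S$ and all $f$. We prove the two assertions together with the fact that every $r$ is good.

\emph{Step 1. Assertion \textup{(1)} holds when $r$ is good.}
Factor $g$ locally as $Y\xrightarrow{h}\P^r_S\to S$ with $\ul{h}$ finite. Every log smooth $\P^r_S$-scheme is log smooth over $S$, so $\P^r_X\to \P^r_S$ is transverse to $h$. Apply Proposition \ref{inv.7}(2) to $h$.

\emph{Step 2. Let $\cQ$ be a standard square of $0\to \A^n$, each of whose vertices is finite over $\P^r\times \A^n$ for some good $r$. Then \textup{(2)} holds for the corresponding square in codimension $n$.}
We may assume that $Z$ is cut out by a sequence $a$ as in Lemma \ref{gys.2}. Let $p\colon \A^n_X\to X$ be the projection, and let $f$ be the graph of $a$. Let $\mathbf{C}\in \logSH(\A^n_X)$ be the total fiber of the square formed by the $g_*g^*p^*\bE$, where $g$ runs through the vertices of $\cQ\times X$.

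These vertices are log smooth over $X$, so each $g^*p^*\bE$ is a restriction of $\bE$. Thus $\mathbf{C}_m(T)$ is the total fiber of $\bE_m(\cQ\times_{\A^n}T)$, and $\mathbf{C}=0$ by Proposition \ref{sm.4}. By Lemma \ref{gys.2} and Step 1,
\[
f^*g_*g^*p^*\bE\simeq g'_*f'^*g^*p^*\bE\simeq g'_*g'^*\bE,
\]
naturally in the vertex $g$. By \eqref{gys.1.1}, the $g'$ form the standard square of $Z\to X$. Its total fiber is therefore $f^*\mathbf{C}=0$.

\emph{Step 3. Every $n$ is good.}
This is trivial for $n=0$, and it is Proposition \ref{inv.7}(1) for $n=1$. Let $n\geq 2$, and assume that $n-1$ is good. Then Step 2 applies to the blow-up square in codimension $n$. The origin $i\colon S\to \P^n_S$ is universally regular by case (b) in the proof of Lemma \ref{gys.2}. Let $b$ be its blow-up, and let $e\colon \P^{n-1}_S\to \P^n_S$ be the morphism from the exceptional divisor. For $\bE\in \logSH(\P^n_S)$ and $g\colon \P^n_S\to S$, we obtain a cartesian square
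\[
\begin{tikzcd}
g_*\bE\ar[r]\ar[d]&
(gb)_*b^*\bE\ar[d]
\\
i^*\bE\ar[r]&
(ge)_*e^*\bE.
\end{tikzcd}
\]
There is a similar square over $X$ for $f'^*\bE$. The morphism $ge$ is the projection from $\P^{n-1}_S$, and $gb$ is a $\P^1$-bundle followed by that projection. So the exchange morphisms are isomorphisms at three corners, by induction and Proposition \ref{inv.7}(1). Hence the same holds at the fourth.

Now (1) follows from Step 1. All vertices of the standard squares are projective over $\A^n$, so (2) follows from Step 2. In codimension $0$, assertion (2) is just $\square$-invariance.
\end{proof}

\begin{cor}
\label{gys.4}
Theorem \textup{\ref{intro.2}} holds.
\end{cor}
\begin{proof}
The diagrams $\Gys(Z\to X)$ and $\ol{\Gys}(Z\to X)$ have the same vertical fibers, so Theorem \ref{gys.3}(2) shows that the squares are cartesian. The log schemes $N$ and $(\Bl_Z N,E^N)$ are log smooth over $Z$. Hence the fiber in the right column is $i_*\ul{\Hom}(\Th(N),i^*\bE)$, and this proves (2). For (1), apply (2) to $p^*\bE$ using Remark \ref{inv.6}, and take global sections.
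\end{proof}

\begin{rmk}
When the log structure of $X$ has higher rank, we do not treat strict regular immersions that fail to be universally regular. We also make no claim about motivic sheaves that have no $\P^1$-deloopings.
\end{rmk}

\section{Examples and the Gysin morphism}
\label{ex}

We first explain how the known non $\A^1$-invariant examples fit into Theorem \ref{intro.2}.

\begin{prop}
\label{ex.1}
Let $R$ be a ring. Let $(\E_m)$ be an $\Omega$-spectrum of $\square$-invariant strict Nisnevich sheaves on $\lSch/R$ whose restriction $\bE$ to $\lSm/R$ inverts dividing covers. Assume that for every fs monoid $P$, the functors $A\mapsto \E_m(\Spec(A,P))$ on $R[P]$-algebras are left Kan extended from smooth $R[P]$-algebras. Then for every regular immersion of $R$-schemes $Z\to X$, the presheaf $\E_0$ agrees on $\Gys(Z\to X)$ with the theory defined by $\bE$. In particular, it admits logarithmic Gysin sequences.
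\end{prop}
\begin{proof}
Every $p\colon U\to \Spec(R)$ is locally strict over some $\Spec(R)\times\A_P$ with $P^\gp$ free. Lemma \ref{sm.2} and the hypothesis give $(p^\dagger\bE)_0(U)\simeq \E_0(U)$. So there is a natural morphism $\E_0(U)\to (p^*\bE)_0(U)$. By Theorem \ref{inv.4}, it is an isomorphism if $U$ has rank $\leq 1$.

This covers all vertices except $(\Bl_{Z\times \square}D,E^D)$. That vertex has rank $\leq 1$ over $\A^1\subset \square$, and over $\square-0$ it is $W\times \A_\N$ with $W:=(\Bl_Z X,E)$. The two theories agree on $W\times \square$ by $\square$-invariance. They agree on $W\times \A^1$ and $W\times \mathbb{G}_m$, so they agree on $W\times \A_\N$ by Zariski descent.
\end{proof}

This applies to derived log Hodge cohomology, $\HH(-/R)$, and $\THH$. They commute with sifted colimits of pre-log rings, and the other hypotheses are established in \cite{BLPO} and \cite[\S 8]{BPO2}.

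\begin{exm}
\label{ex.2}
Descent, invariance, and $\P^1$-deloopings alone do not imply the existence of logarithmic Gysin sequences. Let $X^\circ$ be the locus where the log structure of $X$ is trivial, and put
\[
\E(X):=R\Gamma_{\text{\'et}}(X^\circ\times \Spec(\mathbb{C}),\Z/2).
\]
The $\E[2m]$ form an $\Omega$-spectrum of strict Nisnevich sheaves on $\lSch$. They invert dividing covers and the projections $X\times (\P^n,\P^{n-1})\to X$. Take $X=\A^2_\Q$ and $Z=V(xy)$. Then $H^2$ of the fiber of $\E(X)\to \E(X,Z)$ is $H^1(\mathbb{G}_{m,\mathbb{C}}^2,\Z/2)=(\Z/2)^2$. But $H^2$ of $\E(\Th(N))$ is $H^0(Z_{\mathbb{C}},\Z/2)=\Z/2$.
\end{exm}

Next, we describe the Gysin morphism by the compactified deformation used in \cite{Tang}. Let $Z\to X$ be a regular immersion of schemes. The strict transform $X'\simeq \Bl_Z X$ of $X\times 0$ in $\ol{D}$ meets $\ol{N}$ in $\P(N)$. Write $\E(V/W)$ for the fiber of $\E(V)\to \E(W)$. Restriction to $\ol{N}$ and to the fiber at $1$ gives
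\[
\E(\ol{N}/\P(N))\xleftarrow{r_0}\E(\ol{D}/X')\xrightarrow{r_1}\E(X).
\]

\begin{lem}
\label{ex.3}
Let $\E$ be a $\square$-invariant Zariski sheaf on $\lSch/X$. Assume that it sends the standard squares of $Z\to X$ and the blow-up square of $Z\times 0\to X\times \square$ to cartesian squares. Then $r_0$ and the natural morphism $\E(\Th(N))\to \E(\ol{N}/\P(N))$ are isomorphisms, and the Gysin morphism is identified with $r_1r_0^{-1}$.
\end{lem}
\begin{proof}
The blow-up square of $Z\to X=X\times 0$ maps to that of $Z\times 0\to X\times \square$. Taking fibers, we see that $r_0$ is a base change of $\E(X\times \square/X)\to \E(Z/Z)$. Both of these spectra vanish, so $r_0$ is an isomorphism.

The projection $(\Bl_Z\ol{N},E^N)\to \P(N)$ is a $\square$-bundle, and the inclusion of $\P(N)$ is a section of it. This gives the second isomorphism.

Since $X'$ does not meet $Z\times \square$, it lifts to $(\Bl_{Z\times \square}\ol{D},E^D)$. So the middle vertical fiber of $\E(\ol{\Gys}(Z\to X))$ maps to $\E(\ol{D}/X')$. This is compatible with the restrictions to $\ol{N}$ and $X$, which proves the last assertion.
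\end{proof}

Recall from \cite[\S 6.5]{BPO2} the spectrum $\logKGL\in \logSH(\Z)$. Each of its terms is $U\mapsto K(U^\circ)$, and its bonding morphisms are given by the Bott class $\beta\in K_0(\P^1)$. We write $K$ for nonconnective $K$-theory.

\begin{thm}
\label{ex.4}
There is a natural isomorphism $\logK(X)\simeq K(X)$ for schemes $X$. For every regular immersion of schemes $i\colon Z\to X$, there is a fiber sequence
\[
K(Z)\xrightarrow{i_*}K(X)\to \logK(\Bl_Z X,E).
\]
\end{thm}
\begin{proof}
The first assertion is the Bass construction. Let $p\colon X\to \Spec(\Z)$ be the structure morphism. By Theorem \ref{inv.4} and Lemma \ref{sm.2}, $\logK(X)$ is computed by $Qp^{-1}\rho\,\logKGL$. Connective $K$-theory of rings is left Kan extended from smooth $\Z$-algebras by a theorem of Bhatt and Lurie \cite[Appendix A]{EHKSY}. So every term of $p^{-1}\rho\,\logKGL$ is the connective cover $\tau_{\geq 0}K$ in Nisnevich sheaves. It remains to show that $Q$ annihilates the prespectrum with terms $K/\tau_{\geq 0}K$. The class $\beta$ has rank $0$, so it lifts to $(\tau_{\geq 1}K)(\P^1)$. Any homotopy class of sections of $K/\tau_{\geq 0}K$ comes from $\tau_{\geq -j}K/\tau_{\geq 0}K$ for some $j$, and then $j$ successive multiplications by $\beta$ kill it.

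By Theorem \ref{gys.3}(2), Lemma \ref{ex.3} applies to $\logK$. Pushforward along the regular immersion $Z\times \P^1\to \ul{\ol{D}}$ gives
\[
\theta\colon K(Z)\to K(Z\times \P^1)\to K(\ul{\ol{D}}/X')\to \logK(\ol{D}/X').
\]
This immersion is Tor-independent of $\ol{N}$ and of the fiber at $1$. Hence $r_1\theta=i_*$, and $r_0\theta$ is the pushforward $K(Z)\to K(\ol{N}/\P(N))$ along the zero section. The latter is an isomorphism by the projective bundle formula. So the Gysin morphism is identified with $i_*$.
\end{proof}

\begin{prop}
\label{ex.5}
Let $\E$ be the presheaf that \cite[Theorem 1.2(1)]{ParkGysin} attaches to an object of $\SH(\Z)$. For every regular immersion of schemes $Z\to X$, its Gysin morphism is homotopic to the one constructed by D\'eglise-Jin-Khan \cite[4.3.3]{DJK}.
\end{prop}
\begin{proof}
By \cite[Theorem 2.9]{ParkGysin}, $\E$ is a $\square$-invariant log cdh sheaf that admits logarithmic Gysin sequences. So Lemma \ref{ex.3} applies. The first paragraph of its proof also works for $\ol{D}^\circ$, with $\A^1$ in place of $\square$. Hence we may replace $\ol{D}$ with $\ol{D}^\circ$ in the formula $r_1r_0^{-1}$.

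The regular immersion $Z\times \A^1\to \ol{D}^\circ$ has normal bundle $N\times \A^1$ and does not meet $X'$. Its D\'eglise-Jin-Khan morphism with supports gives
\[
\theta\colon \E(\Th(N))\to \E(\Th(N\times \A^1))\to \E(\ol{D}^\circ/X').
\]
Their fundamental classes are stable under Tor-independent base change \cite[Theorem 3.3.2]{DJK}. So $r_1\theta$ is their Gysin morphism for $Z\to X$, and $r_0\theta$ is the one for the zero section $Z\to \ol{N}$. The latter agrees with Morel-Voevodsky purity \cite[Lemma 3.2.15]{DJK}, so it is the natural isomorphism $\E(\Th(N))\simeq \E(\ol{N}/\P(N))$. The claim follows.
\end{proof}

\end{document}
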